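# Traces measure fixed points: a short proof of Starling's theorem on Boolean inverse monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starling proved that the tracial states on the C\*-algebra of a Boolean inverse monoid correspond to its invariant means, and to the invariant measures of its groupoid, when that groupoid is Hausdorff, principal and satisfies weak containment. We give a one-page proof from generators and relations. It uses no groupoid C\*-algebras and assumes only principality.

## 1. The theorem

We first recall the objects in the statement, following [St].

A *Boolean inverse monoid* is an inverse monoid $S$ with a zero $0\neq1$, ordered by $s\le u\iff s=ss^*u$, with the following properties. Compatible elements $s,t$ (those with $s^*t$ and $st^*$ idempotent) have a join $s\vee t$. Multiplication distributes over these joins. The idempotents form a Boolean algebra $E$.

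**Traces.** The algebra $A=C_B^*(S)$ is the universal C\*-algebra with generators $\delta_s$, $s\in S$, and relations
$$
\delta_0=0,\qquad \delta_s\delta_t=\delta_{st},\qquad \delta_s^*=\delta_{s^*},\tag{R1}
$$
$$
\delta_{s\vee t}=\delta_s+\delta_t-\delta_{ss^*t}\quad\text{for compatible }s,t.\tag{R2}
$$
Its unit is $\delta_1$, and the $\delta_s$ span a dense subspace. Let $T(A)$ be its set of tracial states.

**Means.** Let $M(S)$ be the set of normalized invariant means [KLLR]. These are the functions $\mu:E\to[0,\infty)$ satisfying
$$
\mu(1)=1,\qquad \mu(e\vee f)=\mu(e)+\mu(f)\ \text{ if }ef=0,\qquad \mu(s^*s)=\mu(ss^*).
$$
By (R1) and (R2), each $\tau\in T(A)$ gives such a mean, $\mu_\tau(e)=\tau(\delta_e)$.

**Measures.** Let $X$ be the Stone space of $E$, that is, its space of ultrafilters. *We identify each idempotent with the corresponding clopen subset of $X$.* In the standard action, $s\in S$ is a homeomorphism $x\mapsto sx$ from $s^*s$ onto $ss^*$, where $sx$ is the ultrafilter generated by $sxs^*$. Products act as composites of partial maps, and an idempotent $e$ acts as the identity on $e$. Only $0$ acts as the empty map, since $s^*s=0$ forces $s=0$.

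The tight groupoid $G=\mathcal G_{\rm tight}(S)$ consists of the germs $[s,x]$ with $x\in s^*s$. Here $[s,x]=[t,x]$ when $se=te$ for some idempotent $e\ni x$. Source, range and product are
$$
d[s,x]=x,\qquad r[s,x]=sx,\qquad [s,tx][t,x]=[st,x].
$$
The sets $\Theta_s=\{[s,x]:x\in s^*s\}$ form a basis for the topology. A *bisection* is an open set on which $d$ and $r$ are injective. Let $IM(G)$ be the set of regular Borel probability measures $\nu$ on $X$ with $\nu(d(U))=\nu(r(U))$ for every bisection $U$.

The groupoid is *principal* if $sx=x$ implies $[s,x]=[1,x]$. In other words,
$$
sx=x\quad\Longrightarrow\quad se=e\ \text{ for some idempotent }e\ni x.\tag{P}
$$

We give $T(A)$ and $IM(G)$ the weak\* topologies and $M(S)$ the topology of pointwise convergence. Write $F_s=\{x\in s^*s: sx=x\}$ for the fixed-point set of $s$.

> **Theorem.** Let $S$ be a Boolean inverse monoid whose groupoid $G$ is principal. Then the maps
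> $$T(C_B^*(S))\xrightarrow{\ \tau\mapsto\mu_\tau\ }M(S)\xleftarrow{\ \nu\mapsto\nu|_E\ }IM(G)$$
> are affine homeomorphisms. Each $F_s$ is clopen, and the trace corresponding to $\mu$ is given by $\tau(\delta_s)=\mu(F_s)$.

This contains the main theorem of [St], Theorem 4.13. That theorem assumes in addition that $S$ is countable, that $G$ is Hausdorff (condition (H)), and that $C^*_{\rm red}(G)\cong C^*_B(S)$.

## 2. Earlier proofs, and what is new

Starling's proof has three main parts.

- He identifies $C_B^*(S)$ with $C^*(G)$ through Exel's theory of tight representations [Ex].
- He constructs a trace from a mean, proving positivity by two lemmas on fixed idempotents and a combinatorial expansion of $\tau(a^*a)$ [St, 4.2, 4.3, 4.6].
- He quotes the correspondence between traces on $C^*_{\rm red}(G)$ and invariant measures for principal $G$, due to Renault [Re, II.5.4] and Kumjian–Renault [KR].

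That correspondence has direct proofs [LR, Lemmas 4.1–4.3], a version for regular inclusions [CN], and an extension to non-principal groupoids [Ne]. Li–Zhang [LZ] and Miller–Scarparo [MS], extending [KTT], show that an invariant measure extends to a unique trace on $C^*(G)$ exactly when it is essentially free. Steinberg [Sb] relates invariant means to traces on ample groupoid algebras. Given the identification $C_B^*(S)\cong C^*(G)$, the removal of Starling's extra hypotheses follows from this literature, and I do not claim it as new.

The shortest route to the theorem that I can assemble from these sources requires the following.

1. Construct the convolution algebra $C_c(G)$ and its completion, and prove that $C^*(G)$ has the presentation (R1), (R2).
2. Construct the conditional expectation $C^*(G)\to C(X)$ from the regular representations.
3. Show, by a convolution computation and a change of variables, that an invariant measure composed with this expectation is tracial.
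4. Show, by a partition of unity, that traces vanish on functions supported off the unit space.
5. Match invariant means with invariant measures.

**What is new is a proof that does without items 1–3.** We represent each $s$ by its 0–1 matrix on $\ell^2(X)$ and average the diagonal. We never need to know whether this representation is faithful, so no isomorphism theorem is required. Positivity holds because a positive matrix has a nonnegative diagonal. The trace identity holds because $t$ carries the fixed points of $st$ to those of $ts$. Items 4 and 5 become short arguments with finite clopen partitions, given in full below.

Beyond the definitions, the proof uses only Stone duality, the density of locally constant functions in $C(X)$, and the Riesz representation theorem. The last is needed only for the assertion about $IM(G)$.

The individual ideas have precedents. Step 1 is the Boolean form of the classical argument for item 4, and its partition is a form of Lawson's decomposition into an idempotent and square-zero elements [La, Theorem 4.28]. Measures of fixed-point sets are well known as group characters [Ve] and as the "fixed point traces" that detect isotropy in [LZ]. Here they replace the canonical trace altogether. Step 3 is a standard regularity argument; compare [MS, §3].

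## 3. Proof of the theorem

### Step 1. A trace is determined by its mean

Fix $s\in S$. Every $x\in X$ lies in an idempotent $e$ such that
$$
se=e\qquad\text{or}\qquad ese=0.\tag{1}
$$
If $sx=x$, this is (P). Otherwise choose a clopen set $f\ni x$ not containing $sx$ (take $f=X$ if $sx$ is undefined), and put $e=f\setminus s^{-1}(f)$. Then $x\in e$, and $s$ maps no point of $e$ into $e$, so $ese=0$.

Both alternatives in (1) pass to smaller idempotents. By compactness, $X$ therefore has a finite partition into idempotents $e_1,\dots,e_n$ satisfying (1). Pieces of the first kind consist of fixed points of $s$, and pieces of the second kind contain none. So $F_s$ is the union of the pieces of the first kind, and $F_s\in E$.

By (R2), the projections $\delta_{e_i}$ sum to $1$. Hence every $\tau\in T(A)$ satisfies
$$
\tau(\delta_s)=\sum_i\tau(\delta_{e_i}\delta_s\delta_{e_i})=\sum_{i:\ se_i=e_i}\tau(\delta_{e_i})=\mu_\tau(F_s).
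$$
Since the $\delta_s$ span a dense subspace, $\mu_\tau$ determines $\tau$.

### Step 2. Every mean comes from a trace

Let $(\varepsilon_x)_{x\in X}$ be the standard basis of $\ell^2(X)$. Define partial isometries $V_s$ by $V_s\varepsilon_x=\varepsilon_{sx}$ if $x\in s^*s$, and $V_s\varepsilon_x=0$ otherwise. They satisfy (R1), because $S$ acts by partial bijections.

To check (R2), put $u=s\vee t$, $p=ss^*$ and $q=tt^*$. Then $pu=s$, $qu=t$, and $(p\vee q)u=u$ by distributivity. Multiplying the inclusion–exclusion identity $V_{p\vee q}=V_p+V_q-V_{pq}$ on the right by $V_u$ gives (R2).

So there is a representation $\pi$ of $A$ with $\pi(\delta_s)=V_s$. Its diagonal,
$$
\Delta(a)(x)=\langle\pi(a)\varepsilon_x,\varepsilon_x\rangle,
$$
is a positive unital contraction $\Delta:A\to\ell^\infty(X)$ with $\Delta(\delta_s)=1_{F_s}$. These functions are continuous by Step 1, so $\Delta(A)\subseteq C(X)$.

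Let $\mu\in M(S)$. On locally constant functions, define $I_\mu(\sum c_i1_{e_i})=\sum c_i\mu(e_i)$, where $(e_i)$ is a finite clopen partition. This is well defined by additivity, positive and of norm one, so it extends to a state $I_\mu$ on $C(X)$. Then $\tau=I_\mu\circ\Delta$ is a state on $A$ with $\tau(\delta_s)=\mu(F_s)$. In particular $\tau(\delta_e)=\mu(e)$ for $e\in E$.

If $stx=x$, then $ts(tx)=tx$. Thus $t$ maps $F_{st}$ into $F_{ts}$, and by symmetry $s$ gives the inverse map. So the product $v=tF_{st}\in S$ has domain $v^*v=F_{st}$ and range $vv^*=F_{ts}$. Therefore
$$
\tau(\delta_s\delta_t)=\mu(v^*v)=\mu(vv^*)=\tau(\delta_t\delta_s).
$$
By linearity and continuity, $\tau$ is a trace.

### Step 3. Means are invariant measures

If $\nu\in IM(G)$, invariance under the bisections $\Theta_s$ shows that $\nu|_E\in M(S)$.

Conversely, let $\mu\in M(S)$. The Riesz theorem applied to $I_\mu$ gives a unique regular Borel probability measure $\nu$ extending $\mu$. We check that $\nu$ is invariant.

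Let $U$ be a bisection and let $K\subseteq d(U)$ be compact. Since $U$ is a union of sets $\Theta_s$, there are $s_1,\dots,s_n$ with $\Theta_{s_i}\subseteq U$ whose domains cover $K$. After restricting the $s_i$ to smaller clopen sets, we may assume that their domains are disjoint. Their ranges are then disjoint too, because $r$ is injective on $U$. Hence
$$
\nu(K)\le\sum_i\mu(s_i^*s_i)=\sum_i\mu(s_is_i^*)\le\nu(r(U)).
$$
Regularity gives $\nu(d(U))\le\nu(r(U))$. Applying this to $U^{-1}$ gives equality.

Both maps in the theorem are therefore bijections, and they are plainly affine and continuous. Their inverses are continuous because $\tau(\delta_s)=\mu(F_s)$ and $\nu(e)=\mu(e)$, and weak\* convergence of states can be tested on a set with dense span. ∎

## 4. Complement: existence without principality

The proof of the theorem is complete. The method of Step 2 also gives Starling's existence result for non-principal groupoids [St, Proposition 4.6], again with no positivity calculation.

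Condition (H) says that each set $J_s=\{e\in E:se=e\}$ has a finite subset $C$ such that every nonzero $e\in J_s$ meets a member of $C$. Put $e_s=\bigvee C$. For $e\in J_s$, the idempotent $e\setminus e_s$ lies in $J_s$ and meets no member of $C$, so it is zero. Thus
$$
e_s=\bigcup J_s=\{x\in s^*s:[s,x]=[1,x]\}.
$$

> **Proposition.** Suppose that $S$ satisfies (H), and let $\mu\in M(S)$. There is a tracial state $\tau$ on $A$ with $\tau(\delta_s)=\mu(e_s)$. It factors through $C^*_{\rm red}(G)$, where it is faithful if $\mu(e)>0$ for all $e\ne0$.

*Proof.* Let $S$ act on the set $G$ by $s\cdot[t,x]=[st,x]$, defined when $tx\in s^*s$. An idempotent $e$ acts as the identity on $r^{-1}(e)$, so inclusion–exclusion still holds. As in Step 2, we obtain a representation $\lambda$ of $A$ on $\ell^2(G)$. Take its diagonal at the units:
$$
\Delta'(a)(x)=\langle\lambda(a)\varepsilon_{[1,x]},\varepsilon_{[1,x]}\rangle.
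$$
Then $\Delta'(\delta_s)=1_{e_s}$, so $\Delta'(A)\subseteq C(X)$, and $\tau=I_\mu\circ\Delta'$ is a state with $\tau(\delta_s)=\mu(e_s)$.

If $[st,x]=[s,tx][t,x]$ is a unit, then so is the reversed product $[t,x][s,tx]=[ts,tx]$. Together with the symmetric statement, this shows that $t$ maps $e_{st}$ onto $e_{ts}$. So $\tau$ is a trace, as in Step 2.

The operator $\lambda(\delta_s)$ is left convolution by $1_{\Theta_s}$, and these functions span a dense subspace of $C^*_{\rm red}(G)$. Hence $\lambda(A)=C^*_{\rm red}(G)$, and $\tau$ factors through this algebra by construction.

Finally, suppose that $\mu(e)>0$ for all $e\neq0$ and that $\tau(a^*a)=0$. Then the nonnegative continuous function $\Delta'(a^*a)(x)=\|\lambda(a)\varepsilon_{[1,x]}\|^2$ vanishes identically. Right multiplication by $\gamma\in G$ is a bijection between source fibres that commutes with the action of $S$. So $\|\lambda(a)\varepsilon_\gamma\|=\|\lambda(a)\varepsilon_{[1,r(\gamma)]}\|=0$ for every $\gamma$, and $\lambda(a)=0$. ∎

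When $G$ is principal, the pieces of the first kind in Step 1 show that (H) holds, with $e_s=F_s$. Every trace on $A$ then factors through $C^*_{\rm red}(G)$. This explains why neither (H) nor weak containment has to be assumed in the theorem.
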